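\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\Col}{\mathrm{Col}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{An elementary proof of the sharp decoupling\\
for three dimensional manifolds in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the decoupling theorem of Demeter, Guo and Shi. A Schur test takes the place of Brascamp--Lieb and multilinear Kakeya theory, and no earlier decoupling theorem is assumed.
\end{abstract}

\section{Introduction}

Let $A_1,A_2$ be real symmetric $3\times3$ matrices, let $Q_i(\xi)=\xi\cdot A_i\xi$ and $Q=(Q_1,Q_2)$, and let
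$$\mc S=\{(\xi,Q(\xi)):\ \xi\in[0,1]^3\}\subset\R^5 .$$
Given an integrable $g$ supported in $[0,1]^3$ and a cube $\Delta\subset\R^3$, put
$$E_\Delta g(x,y)=\int_\Delta g(\xi)e^{2\pi i(x\cdot\xi+y\cdot Q(\xi))}\,d\xi,\qquad (x,y)\in\R^3\times\R^2 .$$
To a ball $B_N\subset\R^5$ with center $z_0$ and radius $N\ge1$ we attach the weight $w_{B_N}(z)=(1+|z-z_0|/N)^{-C_0}$, where $C_0>5$ is fixed. We write $D_{\mc S}(N,p)$ for the best constant, uniform in $g$ and $B_N$, in
\begin{equation}\label{def}
\|E_{[0,1]^3}g\|_{L^p(w_{B_N})}\le D_{\mc S}(N,p)\Big(\sum_\Delta\|E_\Delta g\|_{L^p(w_{B_N})}^p\Big)^{1/p}.
\end{equation}
The cubes $\Delta$ have side length $N^{-1/2}$ and disjoint interiors, and they cover $[0,1]^3$.

Our aim is to give a new proof of the main result of \cite{DGS}.

\begin{thm}[Demeter, Guo and Shi]\label{main}
Suppose that
\begin{itemize}
\item[(H1)] no nonzero real linear form divides both $Q_1$ and $Q_2$, and
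\item[(H2)] for no $u\in\R^3\setminus\{0\}$ does $\det[\nabla Q_1(\xi),\nabla Q_2(\xi),u]$ vanish identically in $\xi$.
\end{itemize}
Then, for every $\epsilon>0$,
\begin{equation}\label{mainbound}
D_{\mc S}(N,p)\lesssim_{\epsilon,p}
\begin{cases}
N^{\frac32(\frac12-\frac1p)+\epsilon}, & 2\le p\le\frac{14}3,\\[2pt]
N^{\frac32-\frac5p+\epsilon}, & p\ge\frac{14}3 .
\end{cases}
\end{equation}
\end{thm}

The exponents are optimal, as shown in \cite{DGS}.
\medskip

We know of three earlier proofs, all based on the multilinear method of Bourgain and Demeter \cite{BD1}. The original one is $m$-linear, with $m$ unbounded. It needs the finiteness criterion for Brascamp--Lieb constants \cite{BCCT}, the multilinear restriction theorem of \cite{BBFL}, the decouplings of \cite{BD1,BD3}, and a separate induction on scales for frequencies near a quadric. Guo and Zorin-Kranich \cite{GZ} simplified the lower dimensional analysis considerably. Their proof retains the variable degree of multilinearity, the Brascamp--Lieb theory and the decoupling near varieties. Finally, Guo, Oh, Zhang and Zorin-Kranich \cite{GOZZ} treated all tuples of quadratic forms by means of scale-dependent Brascamp--Lieb inequalities. Proofs free of multilinear Kakeya estimates are available for some other manifolds, such as the parabola \cite{Li}, the moment curve \cite{GLYZ} and the paraboloid in $\R^3$ \cite{OR}.

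The proof below assumes nothing beyond basic Fourier analysis, H\"older's and Minkowski's inequalities, Riesz--Thorin interpolation and the inverse function theorem. Here is the idea. On a ball of radius $r^2$, the square function formed with frequency cubes of side $1/r$ is a superposition of plates normal to $\mc S$. The multilinear method estimates this superposition as one would for an $l^2$ decoupling, with a bound that stays sharp however few directions are present. An $l^p$ decoupling asks for less, since its constant already pays for all $r^3$ directions. It turns out that an $L^p$ improving inequality for a restricted $2$-plane transform is enough. This is Theorem \ref{plates}, and it follows from one change of variables and a Schur test.

That inequality involves only two frequency cubes, and it holds whenever their difference set avoids at most three \emph{fixed} planes. Hence the only lower dimensional contributions come from parallel slabs, and varieties never appear. The slabs require the $l^p$ decoupling for the parabola, which the same argument also proves.
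\medskip

The new ingredients are Theorem \ref{plates}, the notion of transversality behind it, and the observation that it suffices for the iteration. The rest is adapted from earlier work. The form of the two-scale inequality \eqref{twoscale} and its iteration are due to Bourgain and Demeter \cite{BD1}. The closest model is their bilinear treatment of surfaces in $\R^4$ \cite{BD2}, whose key estimate relies on the dimension being equal to the codimension. Section \ref{s:bil} is a version of the Bourgain--Guth argument \cite{BG}. Treating a slab by a trivial and a cylindrical decoupling is an idea from \cite{BD3} and \cite{DGS}. Theorem \ref{plates} itself is a bilinear relative of Drury's X-ray estimate \cite{Dr}. Its proof follows paths along two successive planes, in the spirit of Wolff's hairbrush \cite{Wo} and Christ's method of refinements \cite{Ch}.

Section \ref{s:red} removes the weights and fixes the exponent. Section \ref{s:tr} contains the main estimate. Sections \ref{s:low} and \ref{s:bil} reduce the problem to a bilinear one, and Section \ref{s:it} concludes. The exceptional planes are found in Section \ref{s:la}. Section \ref{s:other} comments on the scope of the method.

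\section{Preliminary reductions}\label{s:red}

To treat $\mc S$ and the parabola together, we consider a tuple $Q$ of $n$ quadratic forms $Q_i(\xi)=\xi\cdot A_i\xi$ on $\R^d$, with $A_i$ symmetric. Points of physical space are $z=(x,y)\in\R^d\times\R^n$, frequencies are $(\xi,\eta)$, and
$$A(y)=2(y_1A_1+\dots+y_nA_n).$$
From now on
$$(d,n)=(3,2)\ \text{ or }\ (1,1),\qquad \sigma=\tfrac23,\qquad p=2+4\sigma=\tfrac{14}3 .$$
What matters in Section \ref{s:tr} is that $\frac12\le\sigma\le1$ and $d\sigma\le n$.

We measure vectors in the maximum norm. The \emph{spectrum} of a function is the support of its distributional Fourier transform. Implicit constants may depend on $Q$. Fix a Schwartz function $\Phi\ge0$ on $\R^{d+n}$ with integral one and compact spectrum. For $\kappa>0$ we have
\begin{equation}\label{peetre}
(1+|z-z'|)^{-\kappa}\le(1+|z|)^{-\kappa}(1+|z'|)^{\kappa}.
\end{equation}
Hence $\omega_\kappa=(1+|\cdot|)^{-\kappa}*\Phi$ is comparable to $(1+|\cdot|)^{-\kappa}$. It has compact spectrum.

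For $a\in\R^d$ and $\delta>0$ let
$$\Theta(a,\delta)=\{(\xi,\eta):\ |\xi-a|\le\delta,\ |\eta-Q(\xi)|\le\delta^2\}.$$
The map
\begin{equation}\label{affine}
(\xi,\eta)\mapsto\big(a+\delta\xi,\ Q(a+\delta\xi)+\delta^2(\eta-Q(\xi))\big)
\end{equation}
is an affine bijection which takes $\Theta(a',\delta')$ onto $\Theta(a+\delta a',\delta\delta')$. An affine change of the frequency variables multiplies all $L^p$ norms by the same factor, so it preserves decoupling inequalities.

The letters $K,r,R$ denote elements of $\{1,2,4,\dots\}$. Let $\Col_r$ be the set of closed dyadic cubes of side $1/r$ in $[0,1]^d$. For $\tau\in\Col_r$ with center $c_\tau$, put $\Theta_\tau=\Theta(c_\tau,1/r)$. Then $\theta\subset\tau$ implies $\Theta_\theta\subset\Theta_\tau$.

An \emph{$R$-family} is a collection $(f_\theta)_{\theta\in\Col_R}$ of functions with spectra in $\Theta_\theta$ such that
$$R^{2d\sigma}\sum_{\theta\in\Col_R}\|f_\theta\|_p^p\le1 .$$
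Note that $2d\sigma=d(\frac p2-1)$. We write $f=\sum_\theta f_\theta$, and we also call the family $f$. For a larger dyadic cube $\tau$ we write $f_\tau=\sum_{\theta\subset\tau}f_\theta$. Define
$$\mc D(R)=\sup\{\|f\|_p^p:\ f\text{ is an $R$-family}\}.$$
H\"older's inequality gives $\mc D(R)\le R^{dp}$. Rescaling each $\tau$ to the unit cube by \eqref{affine}, we see that every $R$-family satisfies
\begin{equation}\label{rescale}
r^{2d\sigma}\sum_{\tau\in\Col_r}\|f_\tau\|_p^p\le\mc D(R/r),\qquad r\le R .
\end{equation}

\begin{thm}\label{global}
The bound $\mc D(R)\lesssim_\epsilon R^\epsilon$ holds for all $\epsilon>0$
\begin{itemize}
\item[(a)] for the parabola, that is, for $d=n=1$ and $Q(\xi)=\xi^2$;
\item[(b)] for the manifolds $\mc S$ in Theorem \ref{main}.
\end{itemize}
\end{thm}

Part (a) is a known consequence of \cite{BD1}, but we will not need to quote it. Both parts are applied through the following lemma.

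\begin{lem}\label{robust}
Suppose that $\mc D(R)\lesssim_\epsilon R^\epsilon$ for all $\epsilon>0$. Let $\rho,C\ge1$, and let $(a_i)$ be a list of points in $[-C,C]^d$ with at most $C$ entries in any cube of side $1/\rho$. If $h_i\in L^p$ has spectrum in $\Theta(a_i,C/\rho)$, then
$$\Big\|\sum_ih_i\Big\|_p^p\lesssim_{C,\epsilon}\rho^{2d\sigma+\epsilon}\sum_i\|h_i\|_p^p .$$
\end{lem}

\begin{proof}
Splitting into $O(1)$ sums and using \eqref{affine} with $\delta=1$, we may assume that $a_i\in[0,1]^d$. We may also assume $\rho\ge2C$, since otherwise there are $O(1)$ terms. Choose $R$ with $\rho/(4C)<R\le\rho/(2C)$, and assign each $i$ to a cube $\theta\in\Col_R$ containing $a_i$. Then $\Theta(a_i,C/\rho)\subset\Theta_\theta$, and each $\theta$ receives $O(1)$ indices. Now use the definition of $\mc D(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{global}(b)]
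We denote the exponent in \eqref{mainbound} by $q$, with $2\le q<\infty$; the case $q=\infty$ is the triangle inequality. Let $\rho=N^{1/2}$ and discard the cubes $\Delta$ that miss $[0,1]^3$. The function $\psi(z)=\omega_{C_0/q}((z-z_0)/N)$ satisfies $\psi^q\sim w_{B_N}$, and its spectrum is within $O(1/N)$ of the origin. Thus $\psi E_\Delta g\in L^q$ has spectrum in $\Theta(c_\Delta,C/\rho)$ for some $C=O(1)$.

Fix a smooth function supported in $\Theta(0,2)$ and equal to one near $\Theta(0,1)$. Transport it by \eqref{affine} with $a=c_\Delta$ and $\delta=C/\rho$, and let $P_\Delta$ be the resulting Fourier multiplier operator. The kernels of the $P_\Delta$ all have the same $L^1$ norm. Consider
$$(h_\Delta)\mapsto\sum_\Delta P_\Delta h_\Delta$$
as an operator from $l^qL^q$ to $L^q$. Its norm is $O(1)$ for $q=2$ by Plancherel's theorem, $O(\rho^{6/7+\epsilon})$ for $q=\frac{14}3$ by Lemma \ref{robust}, and $O(\rho^3)$ for $q=\infty$. By the Riesz--Thorin theorem, the norm is $O(\rho^{3(\frac12-\frac1q)+\epsilon})$ for $2\le q\le\frac{14}3$ and $O(\rho^{3-\frac{10}q+\epsilon})$ for $q\ge\frac{14}3$. Apply this to $h_\Delta=\psi E_\Delta g$, for which $P_\Delta h_\Delta=h_\Delta$.
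\end{proof}

The same proof works for a finitely overlapping cover, with any splitting of $g$ into pieces supported in the cubes $\Delta$.

\section{Transversality}\label{s:tr}

\begin{defi}
Two compact sets $U_1,U_2\subset[0,1]^d$ are \emph{transverse} if the map
$$\R^n\times\R^d\to\R^d,\qquad(y,h)\mapsto A(y)h,$$
has surjective differential whenever $y\ne0$ and $h\in U_1-U_2$.
\end{defi}

The relation is symmetric. For the parabola the map is $2yh$, so $[0,1]$ is transverse to itself. For $\mc S$ we have the following criterion, whose proof is postponed to Section \ref{s:la}.

\begin{lem}\label{planes}
Assume (H1) and (H2). There are nonzero linear forms $\ell_1,\dots,\ell_m$ on $\R^3$, with $1\le m\le3$, such that $U_1,U_2$ are transverse provided no $\ell_j$ has a zero in $U_1-U_2$.
\end{lem}

For the rest of this section we fix transverse cubes $U_1,U_2\in\Col_K$, and implicit constants may depend on them. Put $Y=[0,1]^n$ and $\Sigma=\{y\in\R^n:\frac12\le|y|\le1\}$. Transversality enters only through the inequality
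\begin{equation}\label{cov}
\int_\Sigma\int_{U_1-U_2}\phi(A(y)h)\,dh\,dy\lesssim\int_{\R^d}\phi,\qquad\phi\ge0 .
\end{equation}
To see this, note that near each point of the compact set $\Sigma\times(U_1-U_2)$ the components of $A(y)h$ are the first $d$ coordinates of a local diffeomorphism. Change variables in finitely many such neighborhoods, and integrate out the other $n$ coordinates.

For a Borel function $F\ge0$ on $\R^d\times\R^d$ define
$$TF(x,y)=\int F(x+A(y)\xi,\xi)\,d\xi .$$
One should think of $F(x,\xi)$ as a weight on the $n$-plane $\{(x-A(y)\xi,y):y\in\R^n\}$, which is normal to the manifold at $(\xi,Q(\xi))$. Then $TF(z)$ is the total weight of the planes through $z$. Here is our main estimate.

\begin{thm}\label{plates}
Let $r\ge2$, and let $F_i\ge0$ be integrable Borel functions supported in $\R^d\times U_i$. Suppose that $TF_1\lesssim r^d\|F_1\|_1$ everywhere. Then
\begin{equation}\label{asym}
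\int_{\R^d\times Y}(TF_1)^\sigma(TF_2)^{1+\sigma}\lesssim(\log r)\,\|F_1\|_1^\sigma\int F_2^{1+\sigma}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\|F_1\|_1=1$. The weight for the Schur test is
$$W(x,\xi)=1+\int_YTF_1(x-A(y)\xi,y)^\sigma\,dy .$$
By Fubini's theorem,
\begin{equation}\label{schur1}
\int_{\R^d\times Y}(TF_1)^\sigma\,TG\le\int WG\qquad\text{for all }G\ge0 .
\end{equation}
We claim that for every $(x_0,y_0)\in\R^d\times Y$
\begin{equation}\label{schur2}
\Big(\int_{U_2}W(x_0+A(y_0)\xi,\xi)^{1/\sigma}\,d\xi\Big)^\sigma\lesssim\log r .
\end{equation}
Granting this, write $F_2=W^{\frac1{1+\sigma}}\cdot F_2W^{-\frac1{1+\sigma}}$ and apply H\"older's inequality in $\xi$, with exponents $\frac{1+\sigma}\sigma$ and $1+\sigma$. This gives
$$(TF_2)^{1+\sigma}\lesssim(\log r)\,T(F_2^{1+\sigma}/W)\qquad\text{on }\R^d\times Y .$$
Then \eqref{asym} follows from \eqref{schur1} with $G=F_2^{1+\sigma}/W$.

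To prove \eqref{schur2}, we start from
$$W(x_0+A(y_0)\xi,\xi)\le1+\int_{|y|\le1}TF_1(x_0-A(y)\xi,\,y_0+y)^\sigma\,dy .$$
The region $|y|\le1/r$ contributes $O(r^{d\sigma-n})=O(1)$. The rest is the union of the $\log_2r$ shells $t\Sigma$, where $t=1,\frac12,\dots,\frac2r$. Since $\sigma\le1$, H\"older's inequality bounds the integral over $t\Sigma$ by a constant times $t^nV_t(\xi)^\sigma$, where
\begin{align*}
V_t(\xi)&=\int_\Sigma TF_1(x_0-tA(y)\xi,\,y_0+ty)\,dy\\
&=\int_{U_1}\int_\Sigma F_1\big(x_0+A(y_0)\zeta+tA(y)(\zeta-\xi),\,\zeta\big)\,dy\,d\zeta .
\end{align*}
Integrate over $\xi\in U_2$, and for each fixed $\zeta$ apply \eqref{cov} with $h=\zeta-\xi$. We get
$$\int_{U_2}V_t\lesssim\int_{U_1}\int_{\R^d}F_1(x_0+A(y_0)\zeta+tx,\,\zeta)\,dx\,d\zeta=t^{-d}.$$
Therefore $\|t^nV_t^\sigma\|_{L^{1/\sigma}(U_2)}\lesssim t^{n-d\sigma}\le1$. The triangle inequality in $L^{1/\sigma}(U_2)$ now gives \eqref{schur2}.
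\end{proof}

For $\mc S$, the condition $d\sigma\le n$ used here says exactly that $p\le\frac{14}3$.

\begin{cor}\label{sym}
If in addition $TF_2\lesssim r^d\|F_2\|_1$ everywhere, then
$$\int_{\R^d\times Y}(TF_1\,TF_2)^{p/4}\lesssim(\log r)\prod_{i=1}^2\|F_i\|_1^{p/8}\Big(\int F_i^{p/2}\Big)^{1/4}.$$
\end{cor}

\begin{proof}
We have $\frac p4=\frac12+\sigma$. By the Cauchy--Schwarz inequality, the left side is at most the geometric mean of the left side of \eqref{asym} and the same expression with $F_1,F_2$ interchanged. Now use \eqref{asym} twice, together with $\int F_i^{1+\sigma}\le\|F_i\|_1^{1/2}(\int F_i^{p/2})^{1/2}$.
\end{proof}

We next transfer this to square functions. Fix $R\ge K$. For $K\le r\le R$ let
$$S_rf=\sum_{\tau\in\Col_r}|f_\tau|^2,\qquad M(r)=\sup\int(S_rf^1\,S_rf^2)^{p/4}.$$
The supremum is over all pairs of $R$-families such that $f^i_\theta=0$ unless $\theta\subset U_i$. H\"older's inequality gives $(S_rf)^{p/2}\le r^{2d\sigma}\sum_\tau|f_\tau|^p$. By the Cauchy--Schwarz inequality and \eqref{rescale}, it follows that
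\begin{equation}\label{trivialM}
M(r)\le\mc D(R/r).
\end{equation}

\begin{prop}\label{key}
If $\max\{K,2\}\le r\le R^{1/2}$, then
\begin{equation}\label{twoscale}
M(r)\lesssim(\log r)\,M(r^2)^{1/2}\,\mc D(R/r)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: local constancy and orthogonality.} Let $f$ be an $R$-family. Put $\kappa=d+n+1$ and $v(z)=r^{-2(d+n)}\omega_\kappa(z/r^2)$. For $\tau\in\Col_r$ define
$$L_\tau(x,y)=\Big(\frac{x+A(y)c_\tau}r,\frac y{r^2}\Big),\qquad
u_\tau(z)=\int\frac{|f_\tau(z-L_\tau^{-1}z')|^2}{(1+|z'|)^{2\kappa}}\,dz' .$$
These functions satisfy
\begin{gather}
|f_\tau|^2\lesssim u_\tau,\qquad\int u_\tau^{p/2}\lesssim\|f_\tau\|_p^p,\label{u1}\\
u_\tau(z)\sim u_\tau(\tilde z)\quad\text{if }|L_\tau(z-\tilde z)|\lesssim1,\label{u2}\\
\sum_{\tau\in\Col_r}u_\tau*v\lesssim(S_{r^2}f)*v.\label{u3}
\end{gather}
Indeed, by \eqref{affine} a modulation of $f_\tau\circ L_\tau^{-1}$ has spectrum in $\Theta(0,1)$, so it equals its convolution with a fixed Schwartz function. The Cauchy--Schwarz inequality then gives the first part of \eqref{u1}. The second part is Minkowski's inequality, and \eqref{u2} follows from \eqref{peetre}.

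For \eqref{u3}, note that $|L_\tau^{-1}z'|\lesssim r^2|z'|$. Thus $v(\cdot-L_\tau^{-1}z')\lesssim(1+|z'|)^\kappa v$ by \eqref{peetre}, and so $u_\tau*v\lesssim|f_\tau|^2*v$. Expand $f_\tau=\sum_\beta f_\beta$ over the cubes $\beta\in\Col_{r^2}$ inside $\tau$. The spectrum of $v$ is within $O(r^{-2})$ of the origin, so $(f_\beta\overline{f_{\beta'}})*v=0$ unless $|c_\beta-c_{\beta'}|\lesssim r^{-2}$. Hence $|f_\tau|^2*v\lesssim\sum_\beta|f_\beta|^2*v$, which proves \eqref{u3}.
\smallskip

\emph{Step 2: the square function on $B=[0,r^2]^{d+n}$.} Fix a cube $X\subset\R^d$ containing $x+A(y)\xi$ for all $x,\xi\in[0,1]^d$ and $y\in Y$. With $\tau^\circ$ denoting the interior of $\tau$, set
$$\phi_\tau(x)=u_\tau(r^2x,0)1_X(x),\qquad F(x,\xi)=r^d\sum_{\tau\in\Col_r}\phi_\tau(x)1_{\tau^\circ}(\xi).$$
For $\xi\in\tau$ and $y\in Y$ we have $L_\tau(-r^2A(y)\xi,r^2y)=(rA(y)(c_\tau-\xi),y)=O(1)$. So \eqref{u2} gives
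\begin{equation}\label{flow}
u_\tau(r^2x,r^2y)\sim u_\tau\big(r^2(x+A(y)\xi),0\big),\qquad x\in\R^d,\ y\in Y,\ \xi\in\tau .
\end{equation}
Averaging over $\xi\in\tau$ and summing over $\tau$, we obtain
\begin{equation}\label{F1}
S_rf(r^2x,r^2y)\lesssim TF(x,y),\qquad(x,y)\in[0,1]^{d+n}.
\end{equation}
By \eqref{u2}, the values of $\phi_\tau$ at points of $X$ at distance at most $1/r$ are comparable. Hence
\begin{equation}\label{F2}
TF\le\sum_\tau\sup\phi_\tau\lesssim r^d\sum_\tau\int\phi_\tau=r^d\|F\|_1 .
\end{equation}
Next, for $s\in\{1,\frac p2\}$ and every $z\in B$, \eqref{flow} with $\xi=c_\tau$ shows that
$$\int\phi_\tau^s\sim\int_Y\int_{X-A(y)c_\tau}u_\tau(r^2x,r^2y)^s\,dx\,dy\lesssim(u_\tau^s*v)(z).$$
Together with \eqref{u3}, this gives, for every $z\in B$,
\begin{equation}\label{F3}
\|F\|_1\lesssim G(z),\qquad\int F^{p/2}\lesssim H(z),
\end{equation}
where
$$G=(S_{r^2}f)*v,\qquad H=r^{2d\sigma}\sum_{\tau\in\Col_r}u_\tau^{p/2}*v .$$

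\emph{Step 3: summation.} Let $f^1,f^2$ be as in the definition of $M(r)$, and let $F_i,G_i,H_i$ be the functions attached to $f^i$. Since $r\ge K$, the function $F_i$ is supported in $\R^d\times U_i$. Corollary \ref{sym} and \eqref{F1}--\eqref{F3} give
$$\frac1{|B|}\int_B(S_rf^1\,S_rf^2)^{p/4}\lesssim(\log r)\inf_B\,(G_1G_2)^{p/8}(H_1H_2)^{1/4}.$$
Translates of $R$-families are $R$-families, so this holds for every translate of $B$. Summing over a tiling and using H\"older's inequality, we find
$$\int(S_rf^1\,S_rf^2)^{p/4}\lesssim(\log r)\Big(\int(G_1G_2)^{p/4}\Big)^{1/2}\Big(\int H_1\int H_2\Big)^{1/4}.$$
By \eqref{u1} and \eqref{rescale}, $\int H_i\lesssim\mc D(R/r)$. Finally,
$$G_1G_2=\iint S_{r^2}f^1(\cdot-z_1)\,S_{r^2}f^2(\cdot-z_2)\,v(z_1)v(z_2)\,dz_1\,dz_2 .$$
Each pair of translates is allowed in the definition of $M(r^2)$. As $p\ge4$, Minkowski's inequality yields
\begin{equation}\label{mink}
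\int(G_1G_2)^{p/4}\lesssim M(r^2),
\end{equation}
and \eqref{twoscale} follows.
\end{proof}

\section{Lower dimensional decoupling}\label{s:low}

This section and the next concern only $\mc S$. They use Theorem \ref{global}(a), whose proof in Section \ref{s:it} does not depend on them.

\begin{prop}\label{slab}
Assume (H1), and let $\ell$ be a nonzero linear form on $\R^3$. Let $\mc R\subset\Col_K$ be such that the numbers $\ell(c_\alpha)$, $\alpha\in\mc R$, lie in an interval of length $3/K$. If $f_\alpha\in L^p$ has spectrum in $\Theta_\alpha$, then
$$\Big\|\sum_{\alpha\in\mc R}f_\alpha\Big\|_p^p\lesssim_{\ell,\epsilon}K^{6\sigma+\epsilon}\sum_{\alpha\in\mc R}\|f_\alpha\|_p^p .$$
\end{prop}

\begin{proof}
A quadratic form that vanishes on $\ker\ell$ is divisible by $\ell$. So by (H1) we may assume that $Q_1(b)\ne0$ for some $b\in\ker\ell$. Put $\lambda(\xi)=\xi\cdot A_1b/Q_1(b)$, and choose a linear form $\mu$, independent of $\ell$, with $\mu(b)=0$. Since $\lambda(b)=1$, the forms $\lambda,\mu,\ell$ are coordinates on $\R^3$. Complete the square:
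$$Q_1(\xi)=Q_1(b)\lambda(\xi)^2+P(\xi),\qquad P(\xi)=Q_1(\xi-\lambda(\xi)b).$$
As $P$ is invariant under translation along $b$, it is a quadratic form in $\mu$ and $\ell$ alone.

Let $\mc R_j=\{\alpha\in\mc R:\lfloor K\mu(c_\alpha)\rfloor=j\}$ and $h_j=\sum_{\alpha\in\mc R_j}f_\alpha$. Only $O(K)$ values of $j$ occur. For a suitable fixed $\chi\in C_c^\infty(\R)$, the operator $P_j$ with multiplier $\chi(K\mu(\xi)-j)$ fixes $h_j$. The operator $(g_j)\mapsto\sum_jP_jg_j$ has norm $O(1)$ from $l^2L^2$ to $L^2$, and norm $O(K)$ from $l^\infty L^\infty$ to $L^\infty$. Interpolation gives the trivial decoupling
\begin{equation}\label{flat}
\Big\|\sum_jh_j\Big\|_p^p\lesssim K^{p-2}\sum_j\|h_j\|_p^p=K^{4\sigma}\sum_j\|h_j\|_p^p .
\end{equation}

Now fix $j$. On $\bigcup_{\alpha\in\mc R_j}\Theta_\alpha$ the pair $(\mu(\xi),\ell(\xi))$ stays in a square of side $O(1/K)$. Hence $P(\xi)=L(\xi)+O(K^{-2})$ there, for some affine function $L$. Pass to the frequency coordinates
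$$\Big(\lambda(\xi),\ \frac{\eta_1-L(\xi)}{Q_1(b)},\ \mu(\xi),\ \ell(\xi),\ \eta_2\Big).$$
On $\Theta_\alpha$ the first two of them, say $(s,t)$, satisfy
$$|s-\lambda(c_\alpha)|\lesssim K^{-1},\qquad|t-s^2|\lesssim K^{-2}.$$
If we freeze the last three dual variables, $f_\alpha$ becomes a function on $\R^2$ with spectrum in this set. Also, an interval of length $1/K$ contains $\lambda(c_\alpha)$ for only $O(1)$ cubes $\alpha\in\mc R_j$, because $\lambda,\mu,\ell$ are coordinates. By Theorem \ref{global}(a), we may apply Lemma \ref{robust} for the parabola. Integrating in the frozen variables gives
$$\|h_j\|_p^p\lesssim_\epsilon K^{2\sigma+\epsilon}\sum_{\alpha\in\mc R_j}\|f_\alpha\|_p^p .$$
Combine this with \eqref{flat}.
\end{proof}

\section{From linear to bilinear decoupling}\label{s:bil}

For $R\ge K$, let $\mc B_K(R)$ be the largest value of
$$M(K)=\sup\int|f^1f^2|^{p/2}$$
over the finitely many transverse pairs $U_1,U_2\in\Col_K$, or zero if there are none. We will use the same notation for the parabola.

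\begin{prop}\label{BGprop}
Assume (H1) and (H2). For all $\epsilon>0$ and $R\ge K$,
$$\mc D(R)\le C_\epsilon K^\epsilon\,\mc D(R/K)+C_K\,\mc B_K(R),$$
where $C_\epsilon$ does not depend on $K$, and neither constant depends on $R$.
\end{prop}

\begin{proof}
Normalize the forms in Lemma \ref{planes} so that $|\ell_j(\xi)|\le|\xi|$. For $\alpha\in\Col_K$ let $k_j(\alpha)=\lfloor K\ell_j(c_\alpha)\rfloor$, and define the slabs
$$\mc R_{j,k}=\{\beta\in\Col_K:\ |k_j(\beta)-k|\le1\},\qquad1\le j\le m,\ k\in\Z .$$
Let $\mc F$ consist of all intersections of one or more slabs with distinct indices $j$. Proposition \ref{slab} applies to each member of $\mc F$, and each cube belongs to at most $4^3$ members.

Put $\mc N(\alpha)=\bigcup_j\mc R_{j,k_j(\alpha)}$. If $\beta\notin\mc N(\alpha)$, then $|\ell_j(c_\alpha-c_\beta)|>1/K$ for all $j$. So no $\ell_j$ has a zero in $\alpha-\beta$, and $\alpha,\beta$ are transverse.

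Let $f$ be an $R$-family. At a given point, choose $\alpha\in\Col_K$ for which $|f_\alpha|$ is largest. By inclusion and exclusion, $\sum_{\beta\in\mc N(\alpha)}f_\beta$ is a signed sum of at most seven sums over members of $\mc F$. For the remaining $\beta$ we use $|f_\beta|\le|f_\alpha f_\beta|^{1/2}$. Thus, everywhere,
$$|f|^p\lesssim\sum_{\mc R\in\mc F}\Big|\sum_{\beta\in\mc R}f_\beta\Big|^p+K^{3p}\sum_{\alpha,\beta\text{ transverse}}|f_\alpha f_\beta|^{p/2}.$$
By Proposition \ref{slab} and \eqref{rescale}, the integral of the first term is
$$\lesssim_\epsilon K^{6\sigma+\epsilon}\sum_{\beta\in\Col_K}\|f_\beta\|_p^p\le K^\epsilon\,\mc D(R/K).$$
The integral of the second is at most $K^{3p+6}\mc B_K(R)$.
\end{proof}

\section{The final iteration}\label{s:it}

We now prove Theorem \ref{global}. In either case, let $\gamma_0<\infty$ be the infimum of those $\gamma\ge0$ for which $\mc D(R)\lesssim R^\gamma$. Suppose for contradiction that $\gamma_0>0$. Fix an integer $k>dp/\gamma_0$. Then we can fix $\gamma>\gamma_0$ and $0<\gamma_1<\gamma_0$, both close to $\gamma_0$, such that
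\begin{equation}\label{choice}
\gamma-2^{-k-1}(k\gamma-dp)<\gamma_1 .
\end{equation}
These choices do not involve $K$.

Let $K$ be arbitrary, and let $U_1,U_2\in\Col_K$ be transverse. We claim that for $0\le j\le k$
\begin{equation}\label{ind}
M(r)\lesssim_K(\log R)^2R^\gamma r^{-j\gamma/2}\qquad\text{if }r\ge\max\{K,2\}\text{ and }r^{2^j}\le R .
\end{equation}
For $j=0$ this follows from \eqref{trivialM}. Suppose that it holds for $j$, and that $r^{2^{j+1}}\le R$. Applying it to $r^2$ and using \eqref{twoscale}, we get
$$M(r)\lesssim_K(\log R)\big((\log R)^2R^\gamma r^{-j\gamma}\big)^{1/2}\big(R^\gamma r^{-\gamma}\big)^{1/2}=(\log R)^2R^\gamma r^{-(j+1)\gamma/2}.$$
This proves \eqref{ind}.

For $R$ large in terms of $K$, take the largest $r$ with $r^{2^k}\le R$, so that $r\sim R^{2^{-k}}$. Since $|f|^2\le r^dS_rf$, we have
$$M(K)\le r^{dp/2}M(r)\lesssim_K(\log R)^2R^\gamma r^{-(k\gamma-dp)/2}.$$
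Smaller values of $R$ are covered by \eqref{trivialM}. In view of \eqref{choice}, we conclude that
\begin{equation}\label{gain}
\mc B_K(R)\lesssim_KR^{\gamma_1}\qquad\text{for all }R\ge K .
\end{equation}

\emph{The parabola.} The interval $[0,1]$ is transverse to itself, so $\mc D(R)\le\mc B_1(R)\lesssim R^{\gamma_1}$. This contradicts the definition of $\gamma_0$, and proves part (a).
\smallskip

\emph{The manifold $\mc S$.} Now that (a) is known, Proposition \ref{BGprop} is available. Use it with $\epsilon=\gamma_1/2$, and fix $K\ge2$ so large that $C_\epsilon K^{-\gamma_1/2}\le\frac12$. By \eqref{gain}, the quantity $a(R)=R^{-\gamma_1}\mc D(R)$ satisfies
$$a(R)\le\tfrac12\,a(R/K)+O(1),\qquad R\ge K .$$
Hence $a$ is bounded, which again contradicts the definition of $\gamma_0$. This proves part (b). To complete the proof of Theorem \ref{main}, it remains to verify Lemma \ref{planes}.

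\section{Some linear algebra}\label{s:la}

\begin{proof}[Proof of Lemma \ref{planes}]
Recall that $\nabla Q_i(\xi)=2A_i\xi$. We first draw three consequences from the hypotheses. Related facts appear in the classification in \cite[Section 2]{GORYZ}.
\smallskip

(i) \emph{No $b\ne0$ satisfies $A_1b=A_2b=0$.} Otherwise both gradients always lie in the plane $b^\perp$, and any nonzero $u\in b^\perp$ violates (H2).

(ii) \emph{$A(y)$ has rank at least two for $y\ne0$.} Otherwise $y_1\nabla Q_1+y_2\nabla Q_2$ is always a multiple of a fixed $u\ne0$, which violates (H2).

(iii) \emph{$\det A(y)$ does not vanish identically.} Suppose it does. By (i) and (ii), the kernels of $A_1$ and $A_2$ are spanned by linearly independent vectors $b_1$ and $b_2$. Diagonalizing $A_1$, we see that the coefficient of $t$ in $\det(A_1+tA_2)$ is a nonzero multiple of $Q_2(b_1)$. So $Q_2(b_1)=0$, and likewise $Q_1(b_2)=0$. But then
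$$Q_1(sb_1+tb_2)=t^2Q_1(b_2)=0,\qquad Q_2(sb_1+tb_2)=s^2Q_2(b_1)=0 .$$
Both forms vanish on a plane, which violates (H1).
\smallskip

By (iii), the real zero set of the binary cubic $\det A(y)$ consists of $m$ lines, with $1\le m\le3$. By (ii), for nonzero $y$ on the $j$-th line the kernel of $A(y)$ is spanned by a single vector $b_j$. The vectors $A_1b_j$ and $A_2b_j$ are not both zero, by (i). Choose a nonzero one, and let $\ell_j(h)$ be its inner product with $h$.

Suppose that the differential of $A(y)h$ is not surjective at $(y,h)$, where $y\ne0$. Its range is spanned by $A_1h$, $A_2h$ and the range of $A(y)$. Let $b\ne0$ be orthogonal to all of these. The matrices are symmetric, so
$$A(y)b=0,\qquad h\cdot A_1b=h\cdot A_2b=0 .$$
The first equation makes $b$ a multiple of some $b_j$, and then the others give $\ell_j(h)=0$.
\end{proof}

\section{Other related manifolds}\label{s:other}

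The proof given for the parabola works for every nondegenerate quadratic hypersurface. Let $n=1$, let $A_1$ be invertible, of any size $d$ and any signature, and take $\sigma=1/d$. Then $[0,1]^d$ is transverse to itself. The condition $\sigma\ge\frac12$ was used only in \eqref{mink}. If we define $M(r)$ using only pairs with $f^1=f^2$, then \eqref{mink} follows instead from Young's inequality in $L^{p/2}$. So Sections \ref{s:tr} and \ref{s:it} give $\mc D(R)\lesssim_\epsilon R^\epsilon$ at $p=2+\frac4d$. This is the sharp $l^p$ decoupling of \cite{BD3} for such hypersurfaces, obtained with no Bourgain--Guth argument and no induction on the dimension. The argument does not give the stronger $l^2$ decoupling of \cite{BD1}.

For $\mc S$, on the other hand, transversality cannot always be dropped from Theorem \ref{plates}. Consider $Q=(\xi_2\xi_3,\,\xi_1^2+\xi_2^2)$, an example from \cite{DGS} which satisfies (H1) and (H2). Let $\delta=r^{-1/2}$, and let $F_1=F_2=F$ be the indicator function of
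$$\{|x_1|,|x_2|\le4\delta,\ |x_3|\le4\delta^2\}\times\big([0,\delta]^2\times[0,1]\big).$$
Then $\|F\|_1\sim\delta^6$ and $TF\le\delta^2$, with equality when $|x_1|,|x_2|\le\delta$, $|x_3|\le\delta^2$ and $y\in[0,\delta]\times[0,1]$. The left side of \eqref{asym} is thus $\gtrsim\delta^{29/3}$, while the right side is $\sim\delta^{10}\log r$. This is the reason for the bilinear reduction in Section \ref{s:bil}.

\end{document}
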